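# Debiased physics-informed neural networks at the $\sqrt n$ rate: a short proof via second moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atchadé and Mukherjee proved that a debiased neural-network estimator of the parameter of a partial differential equation is $\sqrt n$-consistent and asymptotically normal. We give a short, self-contained proof of their theorem, including the analysis of the network fit. One variance computation in a Hilbert space, used once for each stage of the estimator, controls every stochastic remainder. No covering numbers, pseudo-dimension bounds, concentration inequalities or Donsker theorems are needed. The argument also proves more. The noise needs only a finite variance, the network may be arbitrarily wide, and the smoothness condition $\beta>2\tau+d$ is relaxed to $\beta>2\tau+d/2$.

## 1 Introduction

A physical law is often known only up to a few constants, which must be recovered from noisy measurements of the state. For example, one may observe a temperature field $u_\star$ solving $-\nabla\cdot(a_{\theta_\star}\nabla u_\star)=f$ and seek the parameter $\theta_\star$ of the conductivity. A classical strategy smooths the data and then makes the residual of the equation small [20, 11]. Physics-informed neural networks [17] use a network as the smoother. The bias of the smoother passes to the estimate of $\theta_\star$ unless it is removed, either by undersmoothing or by an orthogonal score [15, 6].

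Atchadé and Mukherjee [2] constructed such a score for a Sobolev-penalized network. Their main theorem, stated in their Section 3.2 and proved in their Section 6, says that the resulting estimator is $\sqrt n$-consistent and asymptotically normal without sample splitting. Theirs is the only proof we know of, and it has three parts. The network is analyzed through its pseudo-dimension and localized concentration inequalities. The score is analyzed through Hölder estimates for its representer, the metric entropy of Sobolev balls, and chaining. Finally, the estimator is shown to be an interior minimizer and an exact root, which takes a further Donsker theorem for the Jacobian of the score. This raises a question: *how much of that machinery does the theorem need?*

Very little, it turns out. The penalty is a squared Hilbert norm, the sampling errors are linear or bilinear forms, and the mean squared norms of these forms can be bounded directly. Our contributions are as follows.

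1. We replace all the empirical process theory, in both stages, by one second-moment bound (Lemma 2). The network class enters only through the existence of one good approximant.
2. We dispense with the root and Jacobian analysis by comparing the estimator with a single point.
3. We obtain the theorem of [2], for the same estimator, under weaker hypotheses (Theorem 5 and Remark 1).

The individual devices are known. The Hilbert space treatment of empirical processes over Sobolev balls goes back to [10, 13]. The penalty-weighted norm in our first stage underlies the effective-dimension analysis of kernel ridge regression [5], which [9] applies to physics-informed regression. We combine it with the basic inequality of least squares, so the class need not be linear or convex. Compare [8], where gradient-penalized networks are studied through covering numbers. The comparison argument is that of Pakes and Pollard [16]. Our approximant is a spline quasi-interpolant [4] written as a network, as in [14, 3, 2]. The estimator, its representer, the form of the score decomposition and the use of interpolation come from [2]. So does the quadratic bound on the Taylor remainder, which appears in their Bayesian analysis.

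Section 2 recalls the estimator, Section 3 states the results, and Section 4 concludes. Section 5 proves the main theorem, and Sections S.1–S.5 prove its ingredients.

## 2 Methodology

Let $\Omega=(0,1)^d$, and suppose that
$$K_0u_\star(x)+\Psi(x,K_1u_\star(x),\theta_\star)=0,\qquad x\in\Omega,$$
for some $\theta_\star\in\Theta\subset\mathbb R^q$. Here $K_0$ and the $p$ components of $K_1$ are linear differential operators of order at most $\tau$, where $\tau\ge1$. We observe $Y_i=u_\star(X_i)+\varepsilon_i$ for $1\le i\le n$. Given a weight $\omega$, the PDE risk is
$$\mathcal R(\theta,u)=\frac12\int_\Omega\{K_0u+\Psi(x,K_1u,\theta)\}^2\,\omega\,dx .$$
We write $Pf=\int_\Omega f$, and $\mathbb P_n$ for the sample average. The norm of $H^s=W^{s,2}(\Omega)$ is $\|\cdot\|_s$, so that $\|\cdot\|_0$ is the $L^2$ norm.

### 2.1 Debiased estimation of $\theta_\star$

The procedure is Algorithm 1 of [2]. All minimizers are arbitrary measurable choices.

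**Stage I:** For a class of networks $\mathcal F_n$, let $\hat u$ minimize
$$\mathbb P_n(Y-u)^2+\lambda_n\|u\|_\beta^2\tag{1}$$
over $\mathcal F_n$. Since the infimum might not be attained, we allow an optimization error of $\lambda_n$. The plug-in estimator $\hat\theta^{\rm PI}$ minimizes $\mathcal R(\cdot,\hat u)$ over $\Theta$.

**Stage II:** Let $\mathsf G_{\theta,u}:\Omega\to\mathbb R^q$ be the $L^2$ representer of the Gateaux derivative of $u\mapsto\nabla_\theta\mathcal R(\theta,u)$, given explicitly in (4) below. Define
$$\mathsf S_n(\theta)=\nabla_\theta\mathcal R(\theta,\hat u)+\mathbb P_n\{(Y-\hat u)\,\mathsf G_{\theta,\hat u}\}.\tag{2}$$
The debiased estimator $\hat\theta^{\rm db}$ minimizes the Euclidean norm $|\mathsf S_n|$ over
$$\Theta_n=\{\theta\in\Theta:|\theta-\hat\theta^{\rm PI}|\le\delta_n\}.$$

## 3 Theoretical results

Constants $C$, and those implicit in $\lesssim$, do not depend on $n$. We write $x_n\ll y_n$ when $x_n/y_n\to0$.

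**Assumption 1 (Data).** The $X_i$ are i.i.d. uniform on $\Omega$. The $\varepsilon_i$ are i.i.d., independent of the design, with mean zero and variance $\sigma^2<\infty$. Moreover $u_\star\in H^\beta$ for an integer $\beta>2\tau+d/2$.

**Assumption 2 (Function class and tuning).** The class $\mathcal F_n$ consists of the functions $T\circ v$. Here $v$ is a network with activation $\rho(y)=(y_+)^\nu$ for an integer $\nu\ge\beta$, with width and number of nonzero weights at most fixed multiples of $N=N_n$. The number of hidden layers is fixed and at least $1+\lceil\log_2d\rceil$. The smooth truncation $T$ is the identity on $[-m,m]$ for some $m>\|u_\star\|_\infty$. Finally,
$$n^{-\frac{2\beta}{2\beta+d}}\lesssim\lambda_n\ll n^{-\frac{\beta}{2(\beta-\tau)}},\qquad N\gtrsim\lambda_n^{-\frac d{2\beta}},\qquad\sqrt{\lambda_n}\ll\delta_n\ll1.\tag{3}$$

**Assumption 3 (Identifiability).** The set $\Theta$ is compact, $\theta_\star$ is an interior point, and $\theta_\star$ is the only zero of $\mathcal R(\cdot,u_\star)$ in $\Theta$. The matrix $M=\nabla^2_\theta\mathcal R(\theta_\star,u_\star)$ is invertible.

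**Assumption 4 (Smoothness).** The coefficients of $K_0$ and $K_1$ lie in $C^\beta(\bar\Omega)$. The derivatives $\partial_\theta^a\partial_x^b\partial_z^c\Psi(x,z,\theta)$ with $|a|\le2$ and $|b|+|c|\le\beta$ exist and are continuous near $\bar\Omega\times\mathbb R^p\times\Theta$.

**Assumption 5 (Weight).** The weight $\omega\in C^\beta(\bar\Omega)$ is positive in $\Omega$. It vanishes on $\partial\Omega$ together with its derivatives up to order $\beta$.

**Remark 1.** These assumptions hold in the setting of [2]. That paper takes $\beta>2\tau+d$ and
$$\lambda_n\asymp\Big(\frac n{\log n}\Big)^{-\frac{2\beta}{2\beta+d}}\log n,\qquad N\asymp\Big(\frac n{\log n}\Big)^{\frac d{2\beta+d}},\qquad\sqrt{\lambda_n\log n}\ll\delta_n\ll1 .$$
These choices satisfy (3), because $\frac{2\beta}{2\beta+d}>\frac\beta{2(\beta-\tau)}$ exactly when $\beta>2\tau+d/2$. Our lower bound on the depth is the depth of the approximating network in [2, Theorem S.8.1]. Several other hypotheses of [2] are not needed: sub-Gaussian noise, convexity of $\Theta$, well-posedness of the forward problem, third derivatives in $\theta$, and the requirement $\Pr(\theta_\star\in\Theta_n)\to1$.

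### 3.1 A representation of the Gateaux derivative of $\nabla_\theta\mathcal R$

Let $Ju=(D^\alpha u)_{|\alpha|\le\tau}$. Write the residual $K_0u+\Psi(x,K_1u,\theta)$ as $r_\theta(x,Ju(x))$, where $r_\theta$ is a function of $x$ and a vector $\xi=(\xi_\alpha)_{|\alpha|\le\tau}$. With $F_\theta=r_\theta\nabla_\theta r_\theta$ we have $\nabla_\theta\mathcal R(\theta,u)=P\{\omega F_\theta(\cdot,Ju)\}$. The representer is the Euler–Lagrange expression
$$\mathsf G_{\theta,u}=\sum_{|\alpha|\le\tau}(-1)^{|\alpha|}D^\alpha A^\alpha_{\theta,u},\qquad A^\alpha_{\theta,u}=\omega\,(\partial_{\xi_\alpha}F_\theta)(\cdot,Ju).\tag{4}$$
By the chain rule, this is the three-term formula of [2]. Fix $t=d/2+1/4$ throughout. Since $\beta-2\tau$ is an integer, we have $d/2<t<\beta-2\tau$.

**Proposition 1.** *Let $U$ be a bounded subset of $H^\beta$. Under Assumptions 1 and 3–5:*

*(a) The map $(\theta,u)\mapsto\mathsf G_{\theta,u}\in(H^t)^q$ is bounded on $\Theta\times U$. It is continuous when $U$ carries the $L^2$ metric.*

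*(b) Uniformly over $\theta\in\Theta$ and $u,u'\in U$,*
$$|\mathcal R(\theta,u)-\mathcal R(\theta,u')|\lesssim\|u-u'\|_\tau,$$
$$\big|\nabla_\theta\mathcal R(\theta,u)-\nabla_\theta\mathcal R(\theta,u')-P\{(u-u')\mathsf G_{\theta,u}\}\big|\lesssim\|u-u'\|_\tau^2 .$$

The proof is in Section S.2. The last bound also confirms that (4) is the representer.

### 3.2 Frequentist results

The following lemma, proved in Section S.4, is our only uniform stochastic bound.

**Lemma 2.** *Let Assumption 1 hold. Let $\mathcal H$ be a separable Hilbert space of continuous functions on $\bar\Omega$ such that $\|f\|_\infty\le\kappa\|f\|_{\mathcal H}$. There are random variables $a_n,b_n\ge0$, with $\mathbb Ea_n^2\le\sigma^2\kappa^2/n$ and $\mathbb Eb_n^2\le\kappa^4/n$, such that simultaneously for all $f,f'\in\mathcal H$,*
$$|\mathbb P_n(\varepsilon f)|\le a_n\|f\|_{\mathcal H},\qquad|(\mathbb P_n-P)(ff')|\le b_n\|f\|_{\mathcal H}\|f'\|_{\mathcal H}.$$

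Its first application gives the rates for Stage I, which are proved in Section S.3.

**Theorem 3.** *Under Assumptions 1 and 2, $\|\hat u-u_\star\|_s^2=O_p(\lambda_n^{1-s/\beta})$ for $0\le s\le\beta$. In particular, by (3),*
$$\|\hat u\|_\beta=O_p(1),\qquad\|\hat u-u_\star\|_t=o_p(1),\qquad\|\hat u-u_\star\|_\tau^2=o_p(n^{-1/2}).\tag{5}$$

By (5), a large enough fixed ball of $H^\beta$ contains $\hat u$ and $u_\star$ with probability as close to one as we like, for all large $n$. We may therefore apply Proposition 1 to this pair in any $O_p$ or $o_p$ statement.

**Lemma 4.** *Under Assumptions 1–5, $|\hat\theta^{\rm PI}-\theta_\star|=O_p(\sqrt{\lambda_n})$.*

We now state the main result. Put $\mathsf G_\star=\mathsf G_{\theta_\star,u_\star}$ and $\Sigma=P(\mathsf G_\star\mathsf G_\star^\top)$.

**Theorem 5.** *Under Assumptions 1–5, and hence under the assumptions of [2],*
$$\sqrt n\,(\hat\theta^{\rm db}-\theta_\star)=-\frac1{\sqrt n}\sum_{i=1}^n\varepsilon_iM^{-1}\mathsf G_\star(X_i)+o_p(1)\ \Longrightarrow\ \mathcal N\big(0,\sigma^2M^{-1}\Sigma M^{-1}\big).$$

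## 4 Conclusion and future work

The Sobolev penalty alone controls the stochastic error of the debiased estimator, and the architecture matters only for approximation. The threshold $\beta>2\tau+d/2$, which [2] indicates for Hölder solutions, therefore suffices for Sobolev solutions as well. It is exactly the condition under which (3) leaves room for $\lambda_n$. We do not know whether it is sharp for this estimator.

Two other results of [2] are not addressed here: the Bernstein–von Mises theorem and the polynomial tail bound for the first stage. Theorem 5 uses neither. It would be natural to approach them through an exponential version of Lemma 2.

## 5 Proof of Theorem 5

Put $h=\hat u-u_\star$, $g(\theta)=\nabla_\theta\mathcal R(\theta,u_\star)$ and $Z_n=\mathbb P_n(\varepsilon\mathsf G_\star)$. The function $\mathsf G_\star$ is bounded, so the central limit theorem gives $\sqrt nZ_n\Rightarrow\mathcal N(0,\sigma^2\Sigma)$. The map $g$ is $C^1$ and $g(\theta_\star)=0$. Hence, for any random $\theta_n\in\Theta$ tending to $\theta_\star$ in probability,
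$$g(\theta_n)=(M+o_p(1))(\theta_n-\theta_\star).\tag{6}$$

**Step 1: Expansion of the score.** For such a sequence, write $\mathsf G=\mathsf G_{\theta_n,\hat u}$. Substituting $Y-\hat u=\varepsilon-h$ in (2) gives
$$\mathsf S_n(\theta_n)-g(\theta_n)-Z_n=\big\{\nabla_\theta\mathcal R(\theta_n,\hat u)-g(\theta_n)-P(h\mathsf G)\big\}+\mathbb P_n\{\varepsilon(\mathsf G-\mathsf G_\star)\}-(\mathbb P_n-P)(h\mathsf G).$$
Apply Proposition 1(b) to the first term. Apply Lemma 2 with $\mathcal H=H^t$ to each coordinate of the other two; here $\kappa$ is a constant because $t>d/2$. The norm of the right side is then at most
$$O_p(1)\,\|h\|_\tau^2+O_p(n^{-1/2})\big\{\|\mathsf G-\mathsf G_\star\|_t+\|h\|_t\|\mathsf G\|_t\big\}.$$
This is $o_p(n^{-1/2})$ by (5) and Proposition 1(a). With (6), we obtain
$$\mathsf S_n(\theta_n)=(M+o_p(1))(\theta_n-\theta_\star)+Z_n+o_p(n^{-1/2}).\tag{7}$$

**Step 2: Comparison with one point.** Let $\bar\theta=\theta_\star-M^{-1}Z_n$ if this point lies in $\Theta$, which has probability tending to one. Otherwise let $\bar\theta=\theta_\star$. By Lemma 4 and (3),
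$$|\bar\theta-\hat\theta^{\rm PI}|=O_p(n^{-1/2}+\sqrt{\lambda_n})=o_p(\delta_n).$$
Thus $\bar\theta\in\Theta_n$ with probability tending to one. On that event, minimality and (7) give
$$|\mathsf S_n(\hat\theta^{\rm db})|\le|\mathsf S_n(\bar\theta)|=o_p(n^{-1/2}).$$
Also $|\hat\theta^{\rm db}-\theta_\star|\le\delta_n+|\hat\theta^{\rm PI}-\theta_\star|=o_p(1)$. So (7) applies to $\hat\theta^{\rm db}$ and yields
$$(M+o_p(1))(\hat\theta^{\rm db}-\theta_\star)=-Z_n+o_p(n^{-1/2}).$$
Since $M$ is invertible, the theorem follows from Slutsky's lemma. ∎

## S.1 Facts on Sobolev spaces

For noninteger $s$, the space $H^s$ consists of the restrictions to $\Omega$ of functions in $H^s(\mathbb R^d)$, with the quotient norm. The operator $D^\alpha$ is bounded from $H^{s+|\alpha|}$ to $H^s$, and $H^s$ embeds in $C(\bar\Omega)$ for $s>d/2$. A single extension operator $E$ is bounded from $H^k$ to $H^k(\mathbb R^d)$ for every integer $k\ge0$ [19, Ch. VI]. For integers $k>d/2$ and real $0\le s\le k$,
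$$\|f\|_s\lesssim\|f\|_0^{1-s/k}\|f\|_k^{s/k},\qquad\|f\|_\infty\lesssim\|f\|_0^{1-d/(2k)}\|f\|_k^{d/(2k)}.\tag{8}$$
The first is Hölder's inequality for the Fourier transform of $Ef$. The second is [1, Theorem 5.8].

We also use Moser's composition estimate [12]. *Let $k>d/2$ be an integer, and let the vector-valued function $w$ range over a bounded subset of $H^k$. Let $\phi(x,\xi)$ range over $C^k$ functions whose derivatives up to order $k$ are uniformly bounded for $x\in\bar\Omega$ and $\xi$ in each bounded set. Then $\phi(\cdot,w)$ is bounded in $H^k$.*

To see this, take $w$ smooth. A derivative of $\phi(\cdot,w)$ of order at most $k$ is a sum of bounded functions times products of derivatives of $w$, whose orders $j\ge1$ sum to at most $k$. A factor of order $j$ is bounded in $H^{k-j}$, which embeds in $L^{2k/j}$. Hölder's inequality then bounds each product in $L^2$. Density and weak compactness give the general case.

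## S.2 Proof of Proposition 1

**(a)** For $u\in U$, the vector $Ju$ is bounded in $H^{\beta-\tau}$, and hence uniformly bounded. The function $\omega\,\partial_{\xi_\alpha}F_\theta$ has $\beta-1\ge\beta-\tau$ derivatives in $(x,\xi)$, all jointly continuous in $(x,\xi,\theta)$. By Moser's estimate, $A^\alpha_{\theta,u}$ is bounded in $H^{\beta-\tau}$. Since $t+\tau<\beta-\tau$, formula (4) shows that $\mathsf G_{\theta,u}$ is bounded in $H^t$.

Now let $\theta'\to\theta$ and $\|u'-u\|_0\to0$ within $\Theta\times U$. By (8), $\|Ju'-Ju\|_\infty\lesssim\|u'-u\|_{t+\tau}\to0$. Hence $A^\alpha_{\theta',u'}\to A^\alpha_{\theta,u}$ uniformly. By (8) with $k=\beta-\tau$, this convergence also holds in $H^{t+\tau}$. Therefore $\mathsf G_{\theta',u'}\to\mathsf G_{\theta,u}$ in $H^t$.

**(b)** The values of $Ju$ and $Ju'$ lie in a fixed ball. The first bound is the mean value theorem for $r_\theta^2$ on that ball. For the second, Taylor's formula in $\xi$ gives, uniformly in $x$ and $\theta$,
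$$\omega\{F_\theta(\cdot,Ju)-F_\theta(\cdot,Ju')\}=\sum_{|\alpha|\le\tau}A^\alpha_{\theta,u}\,D^\alpha(u-u')+O(|Ju-Ju'|^2).$$
Integrate over $\Omega$ and move each $D^\alpha$ onto $A^\alpha_{\theta,u}$. There are no boundary terms, by Assumption 5, because $A^\alpha_{\theta,u}$ is $\omega$ times a function in $H^\tau$. ∎

## S.3 Proofs of Theorem 3 and Lemma 4

### S.3.1 Proof of Theorem 3

Write $\lambda=\lambda_n$, and let $\mathcal H$ be $H^\beta$ with the norm
$$\|f\|_{\mathcal H}^2=\|f\|_0^2+\lambda\|f\|_\beta^2 .$$
By the second inequality in (8), Lemma 2 applies with $\kappa^2=C\lambda^{-d/(2\beta)}$. The lower bound on $\lambda$ in (3) says that $\kappa^2/n\lesssim\lambda$. Therefore
$$\mathbb Ea_n^2\lesssim\lambda,\qquad\mathbb Eb_n^2\lesssim\lambda^{1-d/(2\beta)}\to0 .$$

Let $v\in\mathcal F_n$ be the approximant of Lemma 6 below. Put $h=\hat u-u_\star$ and $w=v-u_\star$. Then $\|v\|_\beta\lesssim1$, and $\|w\|_{\mathcal H}^2\lesssim N^{-2\beta/d}+\lambda\lesssim\lambda$. Comparing the values of (1) at $\hat u$ and $v$ gives
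$$\mathbb P_nh^2+\lambda\|\hat u\|_\beta^2\le\mathbb P_nw^2+\lambda\|v\|_\beta^2+2\,\mathbb P_n\{\varepsilon(h-w)\}+\lambda .$$
Since $\|\hat u\|_\beta^2\ge\frac12\|h\|_\beta^2-\|u_\star\|_\beta^2$, Lemma 2 turns this into
$$(\tfrac12-b_n)\|h\|_{\mathcal H}^2\le(1+b_n)\|w\|_{\mathcal H}^2+2a_n(\|h\|_{\mathcal H}+\|w\|_{\mathcal H})+C\lambda .$$
The event $\{b_n\le1/4\}$ has probability tending to one. On it, this quadratic inequality gives $\|h\|_{\mathcal H}\lesssim a_n+\sqrt\lambda$. Thus $\|h\|_0=O_p(\sqrt\lambda)$ and $\|h\|_\beta=O_p(1)$. The intermediate norms follow from (8). ∎

### S.3.2 Proof of Lemma 4

By Proposition 1(b) and (5), $\sup_\Theta|\mathcal R(\cdot,\hat u)-\mathcal R(\cdot,u_\star)|=o_p(1)$. Hence
$$\mathcal R(\hat\theta^{\rm PI},u_\star)\le\mathcal R(\theta_\star,u_\star)+o_p(1)=o_p(1).$$
Continuity, compactness and uniqueness of the zero give $\hat\theta^{\rm PI}\to\theta_\star$ in probability. So, with probability tending to one, $\hat\theta^{\rm PI}$ is interior and $\nabla_\theta\mathcal R(\hat\theta^{\rm PI},\hat u)=0$. Proposition 1 and Theorem 3 then give
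$$|\nabla_\theta\mathcal R(\hat\theta^{\rm PI},u_\star)|\le O_p(1)\big(\|\hat u-u_\star\|_0+\|\hat u-u_\star\|_\tau^2\big)=O_p(\sqrt{\lambda_n}).$$
The Taylor expansion (6) and the invertibility of $M$ finish the proof. ∎

## S.4 The empirical process bound: proof of Lemma 2

Let $(e_j)$ be an orthonormal basis of $\mathcal H$. Evaluation at any point $x$ is a linear functional of norm at most $\kappa$, so $\sum_je_j(x)^2\le\kappa^2$. Define
$$a_n^2=\sum_j\{\mathbb P_n(\varepsilon e_j)\}^2,\qquad b_n^2=\sum_{j,k}\{(\mathbb P_n-P)(e_je_k)\}^2 .$$
Expansions in this basis converge uniformly, so the two asserted inequalities follow from Cauchy–Schwarz. Each summand is the square of an average of centered i.i.d. variables. Hence
$$\mathbb Ea_n^2=\frac{\sigma^2}nP\sum_je_j^2\le\frac{\sigma^2\kappa^2}n,\qquad\mathbb Eb_n^2\le\frac1nP\Big(\sum_je_j^2\Big)^2\le\frac{\kappa^4}n.\qquad∎$$

## S.5 Network approximation in Sobolev space

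**Lemma 6.** *Under Assumptions 1 and 2, for all large $n$ there is $v\in\mathcal F_n$ with $\|v-u_\star\|_0\lesssim N^{-\beta/d}$ and $\|v\|_\beta\lesssim1$.*

*Proof.* **Step 1: A spline.** The cardinal B-spline
$$B(y)=\frac1{\nu!}\sum_{j=0}^{\nu+1}(-1)^j\binom{\nu+1}j\rho(y-j)$$
lies in $H^\nu(\mathbb R)$ and has support $[0,\nu+1]$. Every polynomial of degree at most $\nu$ is a locally finite combination of its integer translates [7, Ch. IX]. Put $\Phi_k(y)=\prod_iB(y_i-k_i)$ for $k\in\mathbb Z^d$.

Exactly $(\nu+1)^d$ of the $\Phi_k$ are nonzero on $\Omega$, among them $\Phi_0$. On $\Omega$ they span the polynomials of degree at most $\nu$ in each variable, so they are linearly independent there. Choose $\psi\in L^2(\Omega)$ with $P(\psi\Phi_k)=\mathbf 1\{k=0\}$, and set
$$Qf=\sum_kP\{\psi f(\cdot+k)\}\,\Phi_k .$$
Then $Q$ fixes every $\Phi_k$, and hence every polynomial of degree below $\beta$. Also $\|Qf\|_{H^\beta(\Omega)}\lesssim\|f\|_{L^2(\Omega^*)}$, where $\Omega^*=(-\nu,1)^d$.

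Let $|f|_{\beta,D}$ be the $L^2(D)$ norm of the derivatives of $f$ of order exactly $\beta$. The Bramble–Hilbert lemma [18, Lemma 4.3.8] gives a polynomial $\pi$ of degree below $\beta$ with $\|f-\pi\|_{H^\beta(\Omega^*)}\lesssim|f|_{\beta,\Omega^*}$. Since $Q\pi=\pi$, we get $\|f-Qf\|_{H^\beta(\Omega)}\lesssim|f|_{\beta,\Omega^*}$. Squaring and summing over integer translates yields
$$\|f-Qf\|_{H^\beta(\mathbb R^d)}\lesssim|f|_{\beta,\mathbb R^d}.$$
For an integer $K\ge1$, take $f=(Eu_\star)(\cdot/K)$ and $v(x)=(Qf)(Kx)$. Rescaling gives $\|v-u_\star\|_0\lesssim K^{-\beta}$ and $\|v-u_\star\|_\beta\lesssim1$.

**Step 2: The spline is a network.** We have $y^\nu=\rho(y)+(-1)^\nu\rho(-y)$, and the translates of $y^\nu$ span the polynomials of degree at most $\nu$. So one hidden layer of fixed size computes $y$, $y^2$ and $yz=\{(y+z)^2-(y-z)^2\}/4$ exactly.

Each $\Phi_k(K\cdot)$ is therefore a network of fixed size. One layer computes its $d$ factors, $\lceil\log_2d\rceil$ layers multiply them, and any further layers compute the identity. On $\Omega$, the function $v$ is a linear combination of $(K+\nu)^d$ such networks. It meets the size constraints if $K=\lfloor cN^{1/d}\rfloor$ with $c$ small enough. Finally, $\|v-u_\star\|_\infty\to0$ by (8), so $v=T\circ v\in\mathcal F_n$ for large $n$. ∎
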